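\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheoremstyle{TheoremNum}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{TheoremNum}
\newtheorem{thmn}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\grid}{P_m\square P_n}

\title{Sharp Thresholds for Random Set Zero Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold probability $p(G)$ of a graph $G$ is the density at which a random set of vertices is a zero forcing set with probability $1/2$. Curtis, Gan, Haddock, Lawrence and Spiro asked for the thresholds of grids and hypercubes, and conjectured a lower bound for graphs containing a clique. We settle all three questions. We find the order of the threshold of every $m\times n$ grid, and its asymptotic value whenever both sides grow; for the square grid this value is $\pi^2/(3\log n)$. For the hypercube we prove $p(Q_n)=1-(\log n+\log\log n+1+o(1))/n$. Finally, we determine up to a constant factor the smallest threshold of an $n$-vertex graph containing $K_k$, for all $k$ and $n$, and in doing so disprove the conjecture.
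\end{abstract}

\noindent{\bf Keywords:} Random set zero forcing, Sharp threshold, Bootstrap percolation, Grid, Hypercube.

\section{Introduction}
Suppose that some vertices of a graph $G$ are blue and the rest are white. A blue vertex with a single white neighbor may \emph{force} that neighbor, which then turns blue. We call $B\sub V(G)$ a \emph{zero forcing set} if, when $B$ is the initial blue set, repeated forces turn every vertex blue. The least size of such a set is the \emph{zero forcing number} $Z(G)$. The process arose in quantum control~\cite{BG07} and in the minimum rank problem for graphs~\cite{AIM08}.

Curtis, Gan, Haddock, Lawrence and Spiro~\cite{CGHLS} began the study of zero forcing from a random initial set. Let $B_p(G)$ contain each vertex of $G$ with probability $p$, independently. The \emph{threshold probability} $p(G)$ is the value of $p$ for which $B_p(G)$ is a zero forcing set with probability $1/2$. They proved that $p(G)=\Om(n^{-1/2})$ for every $n$-vertex graph, which is attained by the path, and they estimated $p(G)$ for several families whose zero forcing sets can be listed explicitly. Related work~\cite{Boyer,MS24,Ger26} compares the number of zero forcing sets of a graph with that of a path.

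Much less was known about $p(G)$ when the zero forcing sets of $G$ have no simple description. Section~6 of~\cite{CGHLS} poses two problems and a conjecture of this kind, concerning grids, hypercubes, and graphs with a large clique. We resolve each of them.

\subsection{Main Results}
Problem~6.3 of~\cite{CGHLS} asks for the order of $p(\grid)$, where $\grid$ is the $m\times n$ grid. The bounds given there are $\Om(\min\{n^{-1/3},(mn)^{-1/4}\})$ and $O(n^{-1/(2m)})$, so for the square grid they leave the whole range from $n^{-1/2}$ to a constant. To state the answer, let $\rho=\rho(m,n)$ be the positive solution of
\begin{equation}\label{eq:rho}
\prod_{k=1}^m\left(1-e^{-\rho k}\right)=n^{-1/2}.
\end{equation}

\begin{thm}\label{thm:grid}
Uniformly over $2\le m\le n$, we have
\[p(\grid)=\Theta\left(\frac{n^{-1/(2m)}}{\min\{m,\log n\}}\right).\]
If $m\to\infty$, then $p(\grid)\sim\rho(m,n)$, and in particular
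\[p(\grid)\sim\begin{cases}(e/m)\,n^{-1/(2m)}&\text{if }m/\log n\to0,\\ \pi^2/(3\log n)&\text{if }m/\log n\to\infty.\end{cases}\]
\end{thm}

Zero forcing on $\Z^2$ is a critical bootstrap percolation model. The general theory of these models~\cite{BDMS23,DH23} gives a sharp transition for the time at which the origin turns blue, and so predicts the order $1/\log n$ for the square grid. It does not treat boundaries, and the boundary determines the threshold in Theorem~\ref{thm:grid} unless $m=n^{1-o(1)}$. We compare zero forcing with two copies of Frob\"ose's model~\cite{Fro89}, one on each class of the bipartition. We use the rectangles process and the intermediate scale argument of Aizenman and Lebowitz~\cite{AL88} and Holroyd~\cite{Hol03}. Like Hartarsky and Teixeira~\cite{HT24}, we follow one growing droplet instead of using Holroyd's hierarchies. Our main new estimate, Lemma~\ref{lem:span}, holds at the boundary and has an error term independent of $p$, which lets us treat all widths at once.

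Problem~6.2 of~\cite{CGHLS} asks whether the threshold of the $n$-dimensional hypercube $Q_n$ converges, and to what. It was known only that a limit would be at least $1/2$. We show that the limit is $1$ and find the next three terms.

\begin{thm}\label{thm:cube}
We have
\[p(Q_n)=1-\frac{\log n+\log\log n+1+o(1)}{n}.\]
\end{thm}

The term $1$ comes from Cayley's formula for the number of trees. The lower bound uses witness sets, in the spirit of Balogh, Bollob\'as and Morris~\cite{BBM12}. The upper bound amplifies a local success probability in stages, as the same authors did for majority bootstrap percolation on $Q_n$~\cite{BBM09}.

Conjecture~6.1 of~\cite{CGHLS} states that $p(G)=\Om(\sqrt{k/n})$ for every $n$-vertex graph containing $K_k$. The correct function is
\[\tau(n,k)=\min\left\{\sqrt{\frac kn},\ \left(\frac{\log n}{n}\right)^{1/3}\right\}+\frac kn.\]

\begin{thm}\label{thm:clique}
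Every $n$-vertex graph $G$ satisfies $p(G)=\Om(\tau(n,Z(G)))$. Uniformly over $1\le k\le n$, the minimum of $p(G)$ over $n$-vertex graphs containing $K_k$ is $\Theta(\tau(n,k))$.
\end{thm}

Thus the conjecture holds for $k=O(n^{1/3}\log^{2/3}n)$ and for $k=\Om(n)$, and fails everywhere in between. At $k=n^{2/3}$ it fails by a factor of $n^{1/6-o(1)}$. Since $Z(G)\ge1$, the first statement also contains the bound $p(G)=\Om(n^{-1/2})$ of~\cite{CGHLS}. Our construction adapts expander codes~\cite{SS96} and the cascaded erasure codes of~\cite{LMSS01}.

\subsection{Organization and Notation}
Sections~\ref{sec:grid}, \ref{sec:cube} and~\ref{sec:clique} prove Theorems~\ref{thm:grid}, \ref{thm:cube} and~\ref{thm:clique}, and can be read independently. Section~\ref{sec:remarks} lists some open problems.

We abbreviate $B_p(G)$ to $B$ and write $[n]=\{1,\ldots,n\}$. Open and closed neighborhoods are $N(v)$ and $N[v]$, and $N(S)=\bigcup_{v\in S}N(v)$. Logarithms are natural. We write $f\sim g$ if $f/g\to1$ and $f=\omega(g)$ if $f/g\to\infty$. An event holds \emph{with high probability} (whp) if its probability tends to $1$.

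Besides Chernoff's bound, we use two facts about sets whose elements are chosen independently. \emph{Harris's inequality}~\cite{Har60} says that two increasing events, or two decreasing events, are nonnegatively correlated. The \emph{BK inequality}~\cite{BK85} says that the probability that several increasing events are witnessed by pairwise disjoint subsets of $B$ is at most the product of their probabilities.

\section{Thresholds for Grids}\label{sec:grid}
In this section the grid has vertices $(x,y)\in[n]\times[m]$, where $y$ is the row. We write $p=1-e^{-\beta}$, so a set of $k$ vertices meets $B$ with probability $1-e^{-\beta k}$. Define
\[g(x)=-\log(1-e^{-x})\qquad\text{and}\qquad\Phi(\beta,r)=\sum_{k=1}^r g(\beta k).\]
The function $g$ is positive, decreasing and convex, and $\int_0^\infty g=\pi^2/6$. Equation~\eqref{eq:rho} reads $\Phi(\rho,m)=\frac12\log n$. We start with two calculations.

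\begin{lem}\label{lem:rho}
We have $\rho\le\pi^2/(3\log n)$, and the estimates of Theorem~\ref{thm:grid} hold with $\rho$ in place of $p(\grid)$.
\end{lem}
\begin{proof}
Comparison with integrals gives $\beta^{-1}\int_\beta^{\beta m}g\le\Phi(\beta,m)\le\pi^2/(6\beta)$. This proves the upper bound on $\rho$, and shows that it is asymptotically tight when $m/\log n\to\infty$. Applying $xe^{-x}\le1-e^{-x}\le x$ in~\eqref{eq:rho} gives
\[\rho=(m!)^{-1/m}n^{-1/(2m)}e^{O(\rho m)}.\]
As $\rho m=O(m/\log n)$, this proves the estimates for $m\le\log n$. Since $\rho$ increases with $m$, it follows that $\rho=\Theta(1/\log n)$ for $m\ge\log n$.
\end{proof}

Until the proof of Theorem~\ref{thm:grid}, we fix $0<\ep<1/2$ and let $m\to\infty$ with $n\ge m$. Note that $\rho\to0$. Implicit constants may depend on $\ep$.

\begin{lem}\label{lem:scale}
There is a constant $A\ge1$ such that $\ell=\min\{m,2\lceil A/\rho\rceil\}$ satisfies $\ell\to\infty$, $\ell=O(\log n)$, and
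\begin{itemize}
\item[(a)] $\Phi((1+\ep)\rho,m)\le\frac12\log n-\Om(\ell)$,
\item[(b)] $\Phi((1-\ep)\rho,\ell)\ge\frac12\log n+\Om(\ell)$,
\item[(c)] $\Phi((1-\ep)\rho/2,\ell)\ge\log n+\Om(\ell)$ if $\ell<m$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\sigma=\min\{m,\lfloor1/\rho\rfloor\}$. Then $\sigma\to\infty$, $\sigma g(1)\le\frac12\log n$, and $\ell=\Theta(\sigma)$ for fixed $A$. The function $-xg'(x)=x/(e^x-1)$ is bounded away from $0$ on $(0,3/2]$. Hence, for $k\le\sigma$, replacing $\rho$ by $(1\pm\ep)\rho$ changes $g(\rho k)$ by at least some $c=c(\ep)>0$. This gives (a). With $\beta=(1-\ep)\rho$ it also gives $\Phi(\beta,m)\ge\frac12\log n+c\sigma$, which is (b) if $\ell=m$.

If $\ell<m$, then $\sigma=\lfloor1/\rho\rfloor$, and for $A$ large we have
\[\Phi(\beta,m)-\Phi(\beta,\ell/2)\le\frac2\rho\int_{A/2}^\infty g\le\frac{c\sigma}2.\]
This implies (b). It implies (c) because $\Phi(\beta/2,\ell)\ge2\Phi(\beta,\ell/2)$.
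\end{proof}

\subsection{Large \texorpdfstring{$p$}{p}}
Above the threshold, a blue region grows from the bottom row.

\begin{prop}\label{prop:gridUp}
If $\beta=(1+\ep)\rho$, then whp $B$ is a zero forcing set of $\grid$.
\end{prop}
\begin{proof}
The \emph{pyramid} with base $[s,t]\sub[n]$ consists of the vertices $(x,y)$ with $s+y-1\le x\le t-y+1$. Extending the base at either end from length $u-1$ to length $u\le2m$ adds a diagonal segment of $\lceil u/2\rceil$ vertices. For any two consecutive vertices of this segment, some vertex of the old pyramid has exactly these two neighbors outside the old pyramid. So if the old pyramid is blue and the segment meets $B$, then the new pyramid is forced.

Let $h=\min\{m,\lceil3\rho^{-1}\log n\rceil\}$. As $\log n=O(1/\rho)$, we have $h=O(\ell^2)=o(n)$. A given pyramid with base length $2h$ is built from left to right in this way with probability
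\[\prod_{u=1}^{2h}\left(1-e^{-\beta\lceil u/2\rceil}\right)=e^{-2\Phi(\beta,h)}\ge e^{\Om(\ell)}/n,\]
by Lemma~\ref{lem:scale}(a). There are $\Om(n/\ell^2)$ disjoint such pyramids and their events are independent, so whp one of them is forced.

If $h<m$, then with probability at least $1-2n^2e^{-\beta h}=1-o(1)$ every diagonal segment of $h$ vertices meets $B$, and the pyramid keeps growing. In either case it whp reaches base length $\min\{2m,n\}$. It then contains two adjacent columns or the bottom row, and each of these is a zero forcing set.
\end{proof}

\subsection{Droplets}
We now work in the strip $\Z\times[m]$. Fix one class $\Sigma$ of its bipartition and call its elements \emph{sites}. We represent the site $(x,y)$ by the pair of \emph{labels}
\[(i,j)=\left(\left\lfloor\tfrac{x-y}2\right\rfloor,\left\lfloor\tfrac{x+y}2\right\rfloor\right).\]
The row of $(i,j)$ is $j-i$, so $\Sigma=\{(i,j):1\le j-i\le m\}$. Two sites are \emph{linked} if they differ by $(\pm1,0)$ or $(0,\pm1)$ in these coordinates, or if they are consecutive sites of row $1$ or of row $m$. The map $(i,j)\mapsto(j,i+m+1)$ turns the strip upside down and preserves links. A \emph{droplet} is a set of sites of one of three types.
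\begin{itemize}
\item A \emph{box} is a product $I\times J$ of nonempty integer intervals which lies in rows $2,\ldots,m-1$.
\item A \emph{bottom triangle} is a set $\{(i,j):i,j\in L,\ i<j\}$, where $L$ is an integer interval with $2\le|L|\le m$.
\item A \emph{top triangle} is the image of a bottom triangle under the map above.
\end{itemize}
The \emph{rank} $r(D)$ is the number of rows that $D$ meets. Single sites are droplets of rank $1$. A droplet of rank $r$ has at most $r^2$ sites and diameter at most $2r$ in the strip, and each site lies in $O(r^3)$ droplets of rank $r$.

If $D$ is a box or a bottom triangle, let $L(D)$ be its set of labels, so that $r(D)=|L(D)|-1$. We regard the site $(i,j)$ as an edge joining $i$ and $j$. Then a box is a complete bipartite graph on $L(D)$ and a bottom triangle is a complete graph on $L(D)$. Two droplets \emph{touch} if a site of one is equal or linked to a site of the other.

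\begin{lem}\label{lem:closed}
If $U$ is a union of droplets, no two of which touch, then no vertex of the strip outside $\Sigma$ has exactly one neighbor outside $U$.
\end{lem}
\begin{proof}
The neighbors of such a vertex in rows $2,\ldots,m-1$ form a set $\{i,i+1\}\times\{j,j+1\}$. Any three of them are connected by links. If three lie in $U$, then they lie in one droplet, and this droplet contains the fourth. The neighbors of a vertex in row $1$ are the three pairs from some $\{i,i+1,i+2\}$, and they are pairwise linked. A droplet containing two of them is a bottom triangle, and so contains the third. Row $m$ is symmetric.
\end{proof}

\begin{lem}\label{lem:join}
If $D$ and $D'$ touch and $r(D)+r(D')<m$, then there is a droplet $D\vee D'\supseteq D\cup D'$ of rank at most $r(D)+r(D')$. Unless it is a top triangle, $L(D)\cap L(D')\ne\emptyset$ and $L(D\vee D')=L(D)\cup L(D')$.
\end{lem}
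\begin{proof}
By the bound on the ranks, the two droplets are not a bottom and a top triangle. Suppose $D$ is a bottom triangle. Some site of $D'$ has one label in $L(D)$ and the other within distance $1$ of $L(D)$. Hence $L(D)\cup L(D')$ is an interval of size at most $r(D)+r(D')+1$, and we take the bottom triangle on it. Top triangles are treated symmetrically.

Suppose both are boxes, and let $I\times J$ be the smallest product set containing them. Then $I$ and $J$ are intervals, the boxes share a label, and $j-i$ takes $|I|+|J|-1\le r(D)+r(D')<m$ consecutive values on $I\times J$. If $I\times J$ is a box, we take it. If some value is at most $1$, then $I\cup J$ is an interval and we take the bottom triangle on it. Otherwise some value is at least $m$, and we proceed symmetrically.
\end{proof}

We define spanning recursively. A single site spans itself, and if disjoint sets $S$ and $S'$ span droplets $D$ and $D'$ as in Lemma~\ref{lem:join}, then $S\cup S'$ spans $D\vee D'$. A droplet is \emph{spanned} if some subset of $B$ spans it. This is an increasing event which depends only on $B\cap D$. By induction, if a box or bottom triangle $D$ is spanned, then the edges $B\cap D$ form a connected graph on $L(D)$.

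\begin{lem}\label{lem:span}
Let $D$ be a droplet of rank $r$. Put $\theta=1/2$ if $D$ is a box and $\theta=1$ otherwise. For every $\beta>0$,
\[\Pr[D\text{ is spanned}]\le\exp\left(-\Phi(\theta\beta,r)+O(\sqrt r\log(2r))\right),\]
where the implicit constant is absolute.
\end{lem}
\begin{proof}
By symmetry we may assume $D$ is not a top triangle. Let $h=\lceil\sqrt r\rceil$ and suppose $D$ is spanned. Undo the joins that produced $D$, always passing to a part of larger rank. This gives an increasing sequence of spanned droplets from a single site to $D$, in which each term is the join of the previous term with a spanned droplet of no larger rank.

We traverse this sequence in \emph{moves}. From $D'$, move to the last later term $D''$ of rank at most $r(D')+h$ and put $F=D''$. If there is no such term, move to the next term $D''=D'\vee F$. In both cases $F\sub D''$ is spanned, $L(F)$ meets $L(D')$ and contains $L(D'')\sm L(D')$, and
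\begin{equation}\label{eq:F}
r(F)\le r(D')+h.
\end{equation}
Two successive moves increase the rank by more than $h$, so there are $O(\sqrt r)$ moves. The \emph{record} consists of the first site and the triples $(D',F,D'')$. As $D$ contains $O(r^4)$ droplets, there are $\exp(O(\sqrt r\log(2r)))$ possible records. It suffices to bound the probability of each.

Fix a record. For each move and each new label $x\in L(D'')\sm L(D')$, form the set of sites of $F$ having $x$ as a label. List these sets as $S_2,\ldots,S_r$ in the order of the moves, and let $S_1$ consist of the first site. If the record occurs, then these sets have distinct representatives in $B$. To see this, root a spanning tree of $B\cap F$ at a label in $L(D')$, and assign to each new label the edge to its parent. These sites are distinct and lie in $D''\sm D'$, so different moves use different sites. By the BK inequality, the record has probability at most
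\begin{equation}\label{eq:BK}
\exp\left(-\sum_{k=1}^r g(\beta|S_k|)\right).
\end{equation}

\begin{claim}
Let $x_k=\theta k+2h$. The sets within each move can be ordered so that $\sum_{u\le k}|S_u|\le\sum_{u\le k}x_u$ for all $k\le r$.
\end{claim}
\begin{proof}
If $S_k$ comes from the move $(D',F,D'')$, then $r(D')<k$, and $|S_k|\le r(F)\le k+h$ by~\eqref{eq:F}. This is enough when $\theta=1$.

Suppose $D=I\times J$ is a box, so every droplet in the record is a box. Let $D'$, $F$ and $D''$ have dimensions $a\times b$, $c\times d$ and $a''\times b''$. By~\eqref{eq:F}, either $c\le a+h$ or $d\le b+h$, and by symmetry we assume the former. Add the new labels to $D'$ one at a time, starting with those in $J$. A new label in $J$ enlarges the product set by $a$ sites, and its set has size $c\le a+h$. A new label in $I$ then enlarges the product set by $b''$ sites, and its set has size $d\le b''$. Therefore $\sum_{u\le k}(|S_u|-h)$ is at most the size of a product set with $k+1$ labels. This gives
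\[\sum_{u\le k}|S_u|\le\frac{(k+1)^2}4+hk\le\frac{k(k+1)}4+2hk=\sum_{u\le k}x_u.\qedhere\]
\end{proof}

The numbers $\gamma_k=-\beta g'(\beta x_k)$ are positive and decreasing. Convexity, the claim, and summation by parts give
\[\sum_k g(\beta|S_k|)\ge\sum_k g(\beta x_k)+\sum_k\gamma_k(x_k-|S_k|)\ge\sum_k g(\beta x_k).\]
As $1-e^{-x}$ is concave, $g(\beta x_k)\ge g(\theta\beta k)-\log\frac{x_k}{\theta k}\ge g(\theta\beta k)-4h/k$. Hence~\eqref{eq:BK} is at most $\exp(-\Phi(\theta\beta,r)+4h(1+\log r))$.
\end{proof}

\subsection{Small \texorpdfstring{$p$}{p}}
A large droplet in one class of the bipartition is too likely to give the right bound. We will show that large droplets must occur in both classes at nearly the same place.

Given a zero forcing set $B$ of the grid, color the vertices one at a time, first those of $B$ and then the others by forces. A \emph{cluster} is the vertex set of a component of the blue subgraph at some time. Its \emph{extent} is the larger of the numbers of rows and columns that it meets.

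\begin{lem}\label{lem:cluster}
Let $C$ be a cluster and $s$ a positive integer.
\begin{itemize}
\item[(a)] Each vertex of $C\sm B$ was forced by a vertex $v$ with $N[v]\sub C$.
\item[(b)] At most $|B\cap C|$ vertices of $C$ have a neighbor outside $C$.
\item[(c)] If $C$ has extent at least $s$, then it contains a cluster with extent in $[s,2s]$.
\end{itemize}
\end{lem}
\begin{proof}
After $v$ forces, $N[v]$ is blue and connected, which gives (a). Each vertex forces at most once, so (b) follows. For (c), take the first cluster inside $C$ with extent at least $s$. It consists of a new vertex and adjacent clusters of extent less than $s$, so its extent is at most $2s-1$.
\end{proof}

\begin{prop}\label{prop:gridLow}
If $\beta=(1-\ep)\rho$, then whp $B$ is not a zero forcing set of $\grid$.
\end{prop}
\begin{proof}
Let $K=\ell^4$, and note that $K=o(n)$. If $B$ is a zero forcing set, choose a cluster $C$ with extent in $[K,2K]$ and a vertex $z\in C$. Say that $z$ is \emph{near} a side of the grid if it is within distance $6K$ of that side.

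First suppose $z$ is near both a horizontal and a vertical side. Let $s=\lfloor\sqrt\ell\rfloor$ and take a cluster $C'\sub C$ with extent in $[s,2s]$. It contains no full row or column, so every row or column it meets contains a vertex of $C'$ with a neighbor outside $C'$. By Lemma~\ref{lem:cluster}(b), some $2s\times2s$ square within distance $O(K)$ of a corner contains $s$ vertices of $B$. As $p=O(1/\ell)$, this has probability $O(K^2)(4esp)^s=o(1)$.

Now suppose $z$ is not near the left or right side. (If instead it is not near the top or bottom, the same argument applies in the strip $[n]\times\Z$, whose width is also at least $\ell$.) For each class $\Sigma$, begin with the single sites of $B\cap C\cap\Sigma$. As long as two droplets touch and have total rank less than $\ell$, replace them by their join. The final droplets have rank less than $\ell$, lie within distance $5K$ of $z$, and are spanned by disjoint subsets of $B$. There are two cases.

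\medskip\noindent\emph{Case 1: in some class $\Sigma$, no two final droplets touch.} By Lemmas~\ref{lem:closed} and~\ref{lem:cluster}(a) and induction on time, these droplets cover $C\cap\Sigma$. The set $C$ contains a path whose ends are at distance at least $K-1$, and alternate vertices of this path lie in $\Sigma$. Each droplet has diameter at most $2\ell$. So the grid contains a sequence of $\ell^2$ disjoint spanned droplets of rank less than $\ell$, each within distance $2$ of the one before.

A droplet of rank $r'$ is within distance $2$ of $O((r')^2r^3)$ droplets of rank $r$, and disjoint droplets are spanned independently. By Lemma~\ref{lem:span}, the expected number of such sequences is at most
\[n^2\left(\sum_{r<\ell}O(r^5)\,e^{-\Phi(\beta,r)+O(\sqrt r\log(2r))}\right)^{\ell^2}.\]
Since $\beta\ell\le3A$, we have $e^{-\Phi(\beta,r)}\le pe^{-(r-1)g(3A)}$, so the sum is $O(p)$. Lemma~\ref{lem:scale}(b) gives $\frac12\log n\le\ell g(\beta)$, that is, $n\le p^{-2\ell}$. The expectation is therefore $o(1)$.

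\medskip\noindent\emph{Case 2: in each class, two final droplets touch.} The ranks $r,r'$ of such a pair satisfy $r+r'\ge\ell$. As $g$ is decreasing, $\Phi(\beta,r)+\Phi(\beta,r')\ge\Phi(\beta,\ell)$. For a fixed vertex $z$ and class, there are $\ell^{O(1)}$ candidate pairs. By Lemma~\ref{lem:span} and the BK inequality, the probability that one of them is spanned by disjoint sets is at most $e^{-\Phi(\beta,\ell)+o(\ell)}$. The two classes are independent, and $O(nK)$ vertices are near a side. By Lemma~\ref{lem:scale}(b), these choices of $z$ contribute at most
\[O(nK)\,e^{-2\Phi(\beta,\ell)+o(\ell)}=e^{-\Om(\ell)}.\]
If $z$ is near no side, then $\ell<m$ and all four droplets are boxes. The same argument and Lemma~\ref{lem:scale}(c) show that these choices contribute at most $n^2e^{-2\Phi(\beta/2,\ell)+o(\ell)}=e^{-\Om(\ell)}$.
\end{proof}

It remains to combine these results and to treat bounded $m$.

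\begin{thmn}[\ref*{thm:grid}]
Uniformly over $2\le m\le n$, we have $p(\grid)=\Theta(n^{-1/(2m)}/\min\{m,\log n\})$. If $m\to\infty$, then $p(\grid)\sim\rho(m,n)$.
\end{thmn}
\begin{proof}
Propositions~\ref{prop:gridUp} and~\ref{prop:gridLow} give $p(\grid)\sim\rho$ as $m\to\infty$. With Lemma~\ref{lem:rho}, this proves the two explicit asymptotic formulas, and proves the order of magnitude for all $m$ above some absolute constant. So we may fix $m$ and let $n\to\infty$. Put $p=cn^{-1/(2m)}$.

If $c$ is large, then with probability more than $1/2$ one of $\lfloor n/2\rfloor$ disjoint pairs of adjacent columns lies in $B$; this is the upper bound of~\cite{CGHLS}. For the lower bound, note that whp $B$ misses the first and last $4m$ columns. Suppose this holds and $B$ is a zero forcing set. Take a cluster $C$ with extent in $[2m,4m]$. It meets $B$, so it misses the first and last columns.

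At least $2m$ vertices of $C$ have a neighbor outside $C$. This is clear if every column meeting $C$ has such a vertex. Otherwise $C$ contains three consecutive full columns, and we take the leftmost and rightmost vertices of $C$ in each row. By Lemma~\ref{lem:cluster}(b), some $4m$ consecutive columns contain $2m$ vertices of $B$. This has probability at most $n(4m^2p)^{2m}$, which is less than $1/4$ if $c$ is small.
\end{proof}

\section{Thresholds for Hypercubes}\label{sec:cube}
We identify $V(Q_n)$ with $\mathbb{F}_2^n$, with standard basis $e_1,\ldots,e_n$. Fix a real number $c\ne1$ and put
\[\lambda=\log n+\log\log n+c,\qquad q=\lambda/n,\qquad p=1-q.\]
Implicit constants may depend on $c$. We have
\begin{equation}\label{eq:mu}
(1-q)^n=\Theta\left(\frac1{n\lambda}\right)\qquad\text{and}\qquad n^2q(1-q)^n\to e^{-c}.
\end{equation}
Both halves of the proof count trees of forces. Roughly, each force contributes $n^2$ choices, one white vertex and $n$ blue vertices, and the choice of tree contributes a factor $e$ per force. The product is $e^{1-c}$, which explains the transition at $c=1$.

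\subsection{Small \texorpdfstring{$p$}{p}}
Assume $c>1$, and let $W=V(Q_n)\sm B$. The difficulty is that the forcing vertices may have overlapping neighborhoods, so that fewer blue vertices are needed. Call a set $S$ \emph{spread} if every vertex has at most $n/10$ neighbors in $S$. The next lemma shows that overlaps with a spread set are negligible on average.

\begin{lem}\label{lem:overlap}
Let $S$ be a spread set with $|S|=O(n)$ and let $v$ be a vertex. Put $u_{ab}=|N(v+e_a+e_b)\cap N(S)|$. Then, uniformly in $S$ and $v$,
\[\sum(1-q)^{-u_{ab}}\le(1+o(1))n^2,\]
where the sum is over ordered pairs $a\ne b$ with $v+e_a+e_b\notin S$.
\end{lem}
\begin{proof}
Let $x_a=|S\cap N(v+e_a)|$. Let $y_{ab}$ count the vertices of $S$ that differ from $v$ in exactly four coordinates, including $a$ and $b$. Distinct vertices have two common neighbors if they are at distance $2$ and none otherwise, so $u_{ab}\le2(x_a+x_b+y_{ab})$. Moreover $\sum x_a\le n+2|S|$ and $\sum y_{ab}\le12|S|$.

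If $x_a,x_b,y_{ab}\le n/\lambda^2$, the term is $1+o(1)$. There are $O(\lambda^2)$ pairs with $y_{ab}>n/\lambda^2$, and each contributes $O(n\lambda)$ by~\eqref{eq:mu}. There remain $O(n\lambda^2)$ pairs. These have $u_{ab}\le n/2$ since $S$ is spread, so each contributes $O(\sqrt{n\lambda})$.
\end{proof}

\begin{prop}\label{prop:cubeLow}
If $c>1$, then whp $B$ is not a zero forcing set of $Q_n$.
\end{prop}
\begin{proof}
A \emph{certificate} of size $t$ at a vertex $v_0$ consists of a tree on $\{0,\ldots,t\}$ rooted at $0$, distinct vertices $v_0,v_1,\ldots,v_t$, and distinct vertices $w_1,\ldots,w_t$, such that $w_i$ is adjacent to $v_i$ and to $v_j$, where $j$ is the parent of $i$. Write $S=\{v_1,\ldots,v_t\}$. The certificate is \emph{valid} if $W\cap N(S)=\{w_1,\ldots,w_t\}$, and \emph{spread} if $S$ is spread. Let $T=\lceil2n/(c-1)\rceil$.

Whp every valid certificate of size at most $2T$ is spread. Indeed, a set of more than $n/10$ neighbors of one vertex has at least $n^2/25$ neighbors. By Chernoff's bound, the probability that at most $2T$ of these lie in $W$ is $e^{-\Om(n\lambda)}$, and there are at most $4^n$ such sets.

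Fix $v_0$, a size $t\le2T$ and a tree. A certificate is valid with probability at most $q^t(1-q)^{|N(S)|-t}$. Choose the pairs $(w_i,v_i)$ one at a time, parents first. Each $v_i$ adds $n-u_{ab}$ vertices to the neighborhood of those already chosen, in the notation of Lemma~\ref{lem:overlap}. So the expected number of valid spread certificates on this tree is at most
\[\left((1+o(1))n^2q(1-q)^{n-1}\right)^t=(e^{-c}+o(1))^t.\]
There are $(t+1)^{t-1}$ trees, and each certificate has $t!$ distinct relabelings. For large $n$, the probability that $v_0$ has a valid spread certificate of size $t$ is therefore at most
\[\frac{(t+1)^{t-1}}{t!}(e^{-c}+o(1))^t\le e^{1-(c-1)t/2}.\]
It follows that whp no vertex has a valid certificate with size in $[T,2T]$, and the origin has none with size in $[\lambda/2,2T]$. Also, whp the origin has at least $\lambda/2+1$ neighbors in $W$. Suppose all of this holds and $B$ is a zero forcing set.

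Fix a sequence of forces, and let $\phi(w)$ be the vertex that forces $w\in W$. Let $Y(v)$ be the set of neighbors of $v$ in $W$ that are not forced by $v$. Vertices of $Y(\phi(w))$ are forced before $w$, so we may define recursively
\[D(w)=\{w\}\cup D(Y(\phi(w))),\qquad\text{where }D(Y)=\bigcup_{y\in Y}D(y).\]
For any vertex $v_0$ and any nonempty $Y\sub Y(v_0)$, the pairs $(w,\phi(w))$ with $w\in D(Y)$ form a valid certificate at $v_0$. Here the parent of $w$ is the root if $w\in Y$, and otherwise is any $w'\in D(Y)$ with $w\in Y(\phi(w'))$. None of these $\phi(w)$ equals $v_0$, since $v_0$ cannot force until all of $D(Y)$ is blue.

Suppose some $w$ has $|D(w)|>T$, and take the first such $w$ to be forced. Then $|D(Y(\phi(w)))|\ge T$, while $|D(y)|\le T$ for each $y\in Y(\phi(w))$. Adding these $y$ to $Y$ one at a time gives a valid certificate at $\phi(w)$ with size in $[T,2T]$. If there is no such $w$, the same procedure at the origin gives one with size in $[\lambda/2,2T]$. Either way we have a contradiction.
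\end{proof}

\subsection{Large \texorpdfstring{$p$}{p}}
Assume $c<1$. Choose $0<\delta<1/4$ with $e^{1-c}(1-4\delta)^2>1$, and let $r=\lceil n/\lambda^2\rceil$, so that $qr\to0$.

To obtain independence, we study a process in which some vertices are forbidden to force. Let $X$ be a fixed set of odd vertices of $Q_d$, and let $W$ now contain each even vertex independently with probability $q$. In the \emph{$X$-process}, whenever an odd vertex outside $X$ has exactly one neighbor remaining in $W$, that neighbor is removed. The vertices that \emph{survive} form the largest subset of $W$ from which no removal is possible, so survival is an increasing event in $W$.

Call $X$ \emph{$k$-sparse} if every vertex has at most $k$ neighbors in $X$. For $j\in\{0,1,2\}$, let $f_j$ be the maximum probability that a given even vertex survives, over all $(j+1)\delta n$-sparse sets $X$ in $Q_{n-jr}$. By symmetry we may take this vertex to be the origin. We bound $f_2$, $f_1$ and $f_0$ in turn, starting with a small improvement on the trivial bound $f_2\le q$.

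\begin{lem}\label{lem:f2}
For large $n$, we have $f_2\le(\lambda-10\log\lambda)/n$.
\end{lem}
\begin{proof}
Let $d=n-2r$, let $X$ be $3\delta n$-sparse, and let $t=\lceil(\log\lambda)^{1/3}\rceil$. A \emph{witness} is a subtree of $Q_d-X$ rooted at the origin, with $t$ even vertices, in which each even vertex has exactly one child and all edges have distinct directions. Note that any subtree whose edges have distinct directions is induced. A witness is \emph{active} if the vertices of $W$ adjacent to its odd vertices are precisely its even vertices. In this case its even vertices can be removed, starting from the leaves. So if $M$ counts the active witnesses, the origin survives with probability at most $q-\Pr[M\ge1]$.

Contracting each even vertex with its child turns a witness into a rooted tree on $t$ vertices. There are $t^{t-1}$ labeled rooted trees. When we embed the corresponding witness, parents first, each of its $2t-1$ edges has at least $d-2t-3\delta n\ge(1-4\delta)n$ choices. Each witness is counted $t!$ times. By~\eqref{eq:mu} and $\log\lambda\le t^3$,
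\[\E M\ge\frac{t^{t-1}}{t!}((1-4\delta)n)^{2t-1}q^t(1-q)^{nt}\ge\frac{\left(e^{1-c}(1-4\delta)^2-o(1)\right)^t}{n}\ge\frac{11\log\lambda}n.\]

Since $\Pr[M\ge1]\ge\E M-\E\binom M2$, it is enough to prove $\E\binom M2=o(1/n)$. Consider two distinct witnesses whose union $U$ has $a$ even vertices, $b$ odd vertices, and edges in $j$ directions. The odd vertices have at least $bd-b^2$ neighbors. So both witnesses are active with probability at most
\[q^a(1-q)^{bd-b^2-a}\le e^{O(t)}\lambda^{a-b}n^{-a-b}.\]
By choosing the directions and then the vertices in the resulting subcube, we see that there are at most $n^je^{O(t^2)}$ such pairs. A spanning tree of $U$ uses all $j$ directions, so $j\le a+b-1$. The pairs with $j\le a+b-2$ contribute at most $e^{O(t^2)}\lambda^{2t}/n^2=o(1/n)$.

If $j=a+b-1$, then a spanning tree of $U$ is induced, so $U$ is a tree. Every even vertex of $U$ has a child. If both witnesses are active, then some even vertex has two children. Otherwise the witnesses would agree, by induction from the root, because the children of an odd vertex in an active witness are determined by $W$ and its parent. Hence $b\ge a+1$. These pairs contribute at most $e^{O(t^2)}/(\lambda n)$, which is $o(1/n)$ because $t^2=o(\log\lambda)$.
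\end{proof}

We amplify this gain using disjoint subcubes. Let $j\in\{0,1\}$, let $d=n-jr$, and let $X$ be $(j+1)\delta n$-sparse in $Q_d$. Given $I\sub[d]$ with $|I|=r$ and $i\in I$, let $F_i$ be the $(d-r)$-dimensional subcube of vertices that agree with $e_i$ on $I$. Let $X_i$ consist of the odd vertices of $F_i$ which lie in $X$ or have a neighbor in $W\sm F_i$. Every removal of the $X_i$-process on $F_i$ is allowed in the $X$-process on $Q_d$. Let $\mathcal{E}_i$ be the event that no neighbor of $e_i$ in $F_i$ survives the $X_i$-process.

Call $i\in I$ \emph{free} if $e_i\notin X$ and $e_i+e_{i'}\notin W$ for all $i'\in I\sm\{i\}$. If $\mathcal{E}_i$ holds for a free $i$, then the origin does not survive, because $e_i$ can remove it. The sets $X_i$ and the free indices are determined by $W'=W\sm\bigcup_{i\in I}F_i$.

\begin{lem}\label{lem:fibre}
Fix $I$. With probability $1-e^{-\omega(n)}$ over $W'$, the events $\mathcal{E}_i$ are conditionally independent given $W'$, each with conditional probability at least $(1-f_{j+1})^n$.
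\end{lem}
\begin{proof}
Independence holds because the $F_i$ are disjoint. Each vertex of $F_i$ has $r$ neighbors outside $F_i$, and these sets of neighbors are disjoint. So a given vertex of $F_i$ has more than $\delta n$ neighbors in $X_i\sm X$ with probability at most $2^n(qr)^{\delta n}=e^{-\omega(n)}$. By a union bound, every $X_i$ is $(j+2)\delta n$-sparse in $F_i$ with probability $1-e^{-\omega(n)}$. In that case each neighbor of $e_i$ in $F_i$ survives with conditional probability at most $f_{j+1}$, and Harris's inequality gives the result.
\end{proof}

\begin{lem}\label{lem:f0}
For large $n$, we have $f_1\le e^{-\lambda^6}$. Moreover, $f_0=e^{-\omega(n)}$.
\end{lem}
\begin{proof}
For $f_1$, fix a set $I$ of $r$ indices with $e_i\notin X$. The number of vertices $e_i+e_{i'}\in W$ with distinct $i,i'\in I$ is binomial with mean $o(r)$, so it exceeds $r/4$ with probability at most $e^{-r}$. Otherwise at least $r/2$ indices are free. Lemma~\ref{lem:f2} gives $(1-f_2)^n=\Om(\lambda^9/n)$. By Lemma~\ref{lem:fibre},
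\[f_1\le e^{-r}+e^{-\omega(n)}+\exp(-\Om(r\lambda^9/n))\le e^{-\lambda^6}.\]

For $f_0$, consider the graph on $\{i:e_i\notin X\}$ in which distinct $i,i'$ are adjacent if $e_i+e_{i'}\in W$. It has at least $n/2$ vertices, and with probability $1-e^{-\Om(n\lambda)}$ it has at most $n\lambda$ edges. Tur\'an's theorem then gives an independent set of size $\Om(n/\lambda)$, and hence a set $I$ of size $r$ all of whose indices are free. If the origin survives, then all the events $\mathcal{E}_i$ for this $I$ fail. By Lemma~\ref{lem:fibre} and a union bound over $I$,
\[f_0\le e^{-\Om(n\lambda)}+2^n\left(e^{-\omega(n)}+(nf_1)^r\right)=e^{-\omega(n)}.\qedhere\]
\end{proof}

\begin{thmn}[\ref*{thm:cube}]
We have $p(Q_n)=1-(\log n+\log\log n+1+o(1))/n$.
\end{thmn}
\begin{proof}
By Proposition~\ref{prop:cubeLow}, it suffices to show that whp $B$ is a zero forcing set when $c<1$. Let $X$ and $W$ be the sets of odd and even vertices outside $B$. They are independent, and $X$ is $\delta n$-sparse with probability at least $1-4^nq^{\delta n}=1-o(1)$. Every removal in the $X$-process is a force. Since $2^nf_0=o(1)$, whp all even vertices turn blue. By symmetry the same holds for the odd vertices.
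\end{proof}

\section{Bounds Using Cliques}\label{sec:clique}
\subsection{A General Lower Bound}
A set of blue vertices is \emph{closed} if it admits no force. The \emph{closure} of a set is the closed set reached from it by forces. Let $C$ be closed, let $v$ be any vertex, and let $R=N[v]\sm C$. If $|R|\ge2$, we call each subset of $R$ of size $|R|-1$ an \emph{option} for $C$. If $R=\{v\}$, we call $\{v\}$ an option for $C$.

If $C\ne V(G)$, then every zero forcing set $B$ contains an option for $C$. Indeed, if $B\cup C=V(G)$, then any $v\notin C$ supplies one. Otherwise some vertex $v$ can force from $B\cup C$. All but one vertex of its set $R$ lies in $B$, and $|R|\ge2$ because $C$ is closed.

\begin{prop}\label{prop:general}
Every $n$-vertex graph $G$ satisfies $p(G)=\Om(\tau(n,Z(G)))$.
\end{prop}
\begin{proof}
Put $p=p(G)$ and $Z=Z(G)$. As $\tau\le2$, we may assume $p\le1/100$. Markov's inequality for $|B|$ gives $Z\le2np$, which accounts for the term $Z/n$ in $\tau$.

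We explore $B$ in $s=\lfloor1/(16p)\rfloor$ rounds, starting from $A_0=\emptyset$. Let $C_i$ be the closure of $A_i$. In round $i$, where $0\le i<s$, we form $A_{i+1}$ by adding to $A_i$ every option for $C_i$ that lies in $B$. The round \emph{stalls} if $A_{i+1}=A_i$. An option for $C_i$ is \emph{new} if it was not an option in an earlier round. Only new options can lie in $B$, since any other would already have been added. Let
\[w_i=\sum_{O}|O|\,p^{|O|},\]
where the sum is over the new options for $C_i$.

A given history $A_0,\ldots,A_i$ occurs exactly when $A_i\sub B$ and, for each $j<i$, no option $O\not\sub A_{j+1}$ for $C_j$ lies in $B$. Given the history, $B\sm A_i$ is thus distributed according to the product measure conditioned on a decreasing event. Options for $C_i$ are disjoint from $A_i$, so Harris's inequality gives
\begin{equation}\label{eq:round}
\begin{aligned}
\E\big[|A_{i+1}|-|A_i|\ \big|\ A_0,\ldots,A_i\big]&\le w_i,\\
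\Pr[\text{round $i$ stalls}\mid A_0,\ldots,A_i]&\ge\prod_O(1-p^{|O|})\ge e^{-2w_i}.
\end{aligned}
\end{equation}

\begin{claim}
We always have $\sum_{i<s}w_i\le\frac12|A_s|+15np^2$.
\end{claim}
\begin{proof}
For each $v$, the sets $N[v]\sm C_i$ decrease with $i$. So over all rounds $v$ supplies at most $j+1$ options of size $j$. Options of size at least $2$ therefore contribute at most $n\sum_{j\ge2}j(j+1)p^j\le7np^2$.

An option of size $1$ comes from a vertex $v$ with $|N[v]\sm C_i|\in\{1,2\}$ for some $i<s$. To count these vertices, color $G$ by alternately adding $A_{i+1}\sm A_i$ and forcing until the blue set is $C_{i+1}$. At the end, add the remaining vertices of a minimum zero forcing set and force the rest. The forces partition $V(G)$ into at most $|A_s|+Z$ directed paths, the forcing chains. Each $C_i$ meets exactly $|A_i|$ chains, each in an initial segment.

At most $2(|A_s|+Z)$ of the vertices being counted are ends of chains. Any other such $v$ has a predecessor and a successor in its chain. The predecessor lies in $C_i$, as otherwise $|N[v]\sm C_i|\ge3$. The successor does not, as otherwise $v$ has already forced and $N[v]\sub C_i$. For each $i$ there are at most $2|A_i|$ such vertices. Hence options of size $1$ contribute at most
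\[2p\big(2(|A_s|+Z)+2s|A_s|\big)\le8ps|A_s|+4pZ\le\tfrac12|A_s|+8np^2.\qedhere\]
\end{proof}

Let $M=30np^2$. The claim and~\eqref{eq:round} give $\E|A_s|\le\E\sum_{i<s}w_i\le M$. If $Z\le10M$, then $p=\Om(\sqrt{Z/n})$ and we are done. So assume $Z>10M$.

By Markov's inequality, with probability at least $3/10$ the set $B$ is zero forcing and both $|A_s|$ and $\sum_{i<s}w_i$ are at most $10M$. On this event no $C_i$ is all of $V(G)$, so no round stalls. Moreover, at least $s/2$ rounds have $w_i\le20M/s$. Whether a round has this property is determined by its history. Applying~\eqref{eq:round} to the first $\lceil s/2\rceil$ such rounds gives
\[\frac3{10}\le\left(1-e^{-40M/s}\right)^{s/2}\le\exp\left(-\frac s2e^{-40M/s}\right).\]
Thus $40M\ge s\log(s/3)$, so $np^3=\Om(\log(1/p))$. Either $p\ge n^{-1/4}$ or $\log(1/p)\ge\frac14\log n$, and in both cases $p=\Om((\log n/n)^{1/3})$.
\end{proof}

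\subsection{A Matching Construction}
We need a standard fact about expander codes (compare~\cite{SS96}), whose short proof we include.

\begin{lem}\label{lem:code}
There is a constant $0<\eta\le1/10$ such that for every $M\ge1$ there is a bipartite graph $H_M$, with parts $U$ and $Y$ of sizes $M$ and $2M$, having the following property. If $U$ is blue and the vertices of $Y$ are independently white with probability at most $\eta$, then $U$ forces all of $Y$ with probability at least $1-10^{-M}$.
\end{lem}
\begin{proof}
Join each vertex of $Y$ to five independent uniformly random vertices of $U$, ignoring repetitions. If no vertex of $U$ has exactly one neighbor in $S\sub Y$, then $|N(S)|\le5|S|/2$. The expected number of such sets with $1\le|S|\le\gamma M$ is at most
\[\sum_{1\le s\le\gamma M}\binom{2M}s\binom M{\lfloor5s/2\rfloor}\left(\frac{5s}{2M}\right)^{5s}\le\sum_{s\ge1}\left(O(\gamma^{3/2})\right)^s<1\]
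for a small absolute constant $\gamma>0$. Let $H_M$ be a graph with no such set. Then $U$ forces all of $Y$ whenever at most $\gamma M$ vertices are white. This fails with probability at most $4^M\eta^{\gamma M}$, which is at most $10^{-M}$ for small $\eta$.
\end{proof}

The construction first creates forcing chains from long paths, at a cost of $O(p^{-2})$ vertices each. Once there are about $p^{-1}\log(1/p)$ chains, they can reliably collect single vertices of $B$, and the cost of a new chain drops to $O(p^{-1})$.

\begin{prop}\label{prop:construct}
There is an absolute constant $C$ such that, if $0<p\le1/2$ and
\[n\ge C\left(p^{-2}\min\{k,\,p^{-1}\log(1/p)\}+k/p\right),\]
then some $n$-vertex graph $G$ containing $K_k$ has $p(G)\le p$.
\end{prop}
\begin{proof}
We build a graph in steps while maintaining a set of \emph{terminals}. We call the graph \emph{successful} if $B$ forces all of it without any terminal performing a force. New vertices will be attached only to terminals, so earlier forces remain valid.

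Let $b=\lceil p^{-1}\log(1/\eta)\rceil$. A \emph{long path} has $2\lceil p^{-2}\log(1/\eta)\rceil$ vertices. With probability at least $1-\eta$ it contains two consecutive vertices of $B$, and then its interior vertices force all of it. We start with one long path, one end of which is the terminal. There are two kinds of step.

\medskip\noindent\emph{Doubling step.} Given $M$ terminals, add $2M$ long paths and join their first ends to the terminals by $H_M$. Their last ends are the new terminals. If the old graph is successful, then by Lemma~\ref{lem:code} all first ends turn blue with probability at least $1-10^{-M}$. They then force along their paths, so the new graph is successful.

\medskip\noindent\emph{Block step.} Given $L\ge2b$ terminals, let $M=\lfloor L/(2b)\rfloor$. Add $2M$ blocks, each a sequence of $b$ new vertices. For each pair of consecutive vertices in a block, join a separate old terminal to both. Join $M$ further old terminals to the first vertices of the blocks by $H_M$. This uses $2Mb-M$ old terminals, and we give each remaining one a new neighbor of its own. The $L+M$ new vertices are the new terminals.

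Suppose the old graph is successful. Then a block turns entirely blue as soon as one of its vertices does, and each block meets $B$ with probability at least $1-\eta$. By Lemma~\ref{lem:code}, the new graph is successful with probability at least $1-10^{-M}$.

\medskip
Let $L_0=2b\lceil\log_{10}(20b)\rceil$. Use doubling steps until there are at least $\min\{k,L_0\}$ terminals, and then block steps until there are at least $k$. Each value of $M$ occurs in at most $2b$ block steps. So the final graph fails to be successful with probability at most
\[\eta+\sum_{M\ge1}10^{-M}+2b\sum_{M\ge\log_{10}(20b)}10^{-M}\le\frac1{10}+\frac19+\frac19<\frac12.\]
The long paths have $O(p^{-2}\min\{k,L_0\})$ vertices in total. A block step adds at most $(4b+1)M$ vertices and gains $M$ terminals. We end with at most $2k$ terminals, so the block steps add $O(k/p)$ vertices. Finally, make $k$ terminals into a clique, and attach a path to one terminal to bring the number of vertices to $n$. If the graph was successful before these changes, then $B$ is a zero forcing set after them.
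\end{proof}

\begin{thmn}[\ref*{thm:clique}]
Every $n$-vertex graph $G$ satisfies $p(G)=\Om(\tau(n,Z(G)))$. Uniformly over $1\le k\le n$, the minimum of $p(G)$ over $n$-vertex graphs containing $K_k$ is $\Theta(\tau(n,k))$.
\end{thmn}
\begin{proof}
The first statement is Proposition~\ref{prop:general}. If $G$ contains $K_k$, then $Z(G)\ge k-1$. Indeed, unless the clique is initially blue, at some time exactly $k-1$ of its vertices are blue. None of these has yet forced, so they lie in distinct forcing chains. Hence $Z(G)\ge\max\{1,k-1\}\ge k/2$, and the lower bound follows.

For the upper bound, let $p=C'\tau(n,k)$ for a large constant $C'$. There is nothing to prove if $p>1/2$. Otherwise, $k/p\le n/C'$, and since $1/p\le n$, the definition of $\tau$ gives $\min\{kp^{-2},\,p^{-3}\log(1/p)\}\le n/C'$. So Proposition~\ref{prop:construct} applies when $C'\ge2C$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}
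Theorems~\ref{thm:grid} and~\ref{thm:cube} treat two extreme cases of the $d$-dimensional grid $[n]^d$. The threshold tends to $0$ when $d=2$ and to $1$ when $n=2$. Our planar argument views each site as an edge between two diagonals, and this has no direct analog in higher dimensions.

\begin{prob}
For fixed $d\ge3$, determine the order of the threshold probability of $[n]^d$.
\end{prob}

For Frob\"ose's model on $\Z^2$ the second-order term is known~\cite{HT24}. On the square grid, the boundary and interior estimates in Proposition~\ref{prop:gridLow} become critical at the same first-order value of $p$. The next term should decide where the blue region typically starts.

\begin{prob}
Find the second term in the expansion of $p(P_n\square P_n)$.
\end{prob}

\end{document}
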